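# A short proof of Lipschitz stability for the dissipative Hunter–Saxton flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Bressan and Constantin showed that the dissipative solutions of the Hunter–Saxton equation form a semigroup which is Lipschitz continuous for a distance defined by monotone transportation of energy. We give a short, self-contained proof, for the same data and the same distance. The stability estimate follows from one scalar differential inequality, valid before and after wave breaking. The argument improves the growth factor from $e^{2t}$ to $e^t$ and gives the sharp condition on the parameter in the distance.*

## 1 - Introduction

Our subject is the initial value problem

$$u_t+uu_x=F,\qquad F(t,x)=\frac14\int_{\mathbb R}\operatorname{sign}(x-z)\,u_x^2(t,z)\,dz,\qquad u(0,\cdot)=\bar u. \tag{1.1}$$

The equation was derived in [HS] as a model for orientation waves in a nematic liquid crystal. Negative slopes reach $-\infty$ in finite time, and a dissipative solution discards the energy which concentrates when this happens. Bressan and Constantin [BC1] constructed a semigroup $S_t$ of such solutions, together with a distance $J$ for which trajectories are locally Lipschitz in time and

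$$J(S_t\bar u,S_t\bar v)\le e^{2t}J(\bar u,\bar v).$$

These results are proved anew in Theorems 1 and 2 below.

**Earlier work**

Global weak solutions were obtained in [HZ, ZZ]; see also [BZZ]. Uniqueness questions are treated in [D, GL]. For conservative solutions there are Lipschitz metrics in [BHR, CGH], and a relative of $J$ for the Camassa–Holm equation in [BF]. The papers [GN, GT1, GT2] prove stability for a class of solutions which includes the dissipative ones. They use other metrics, built from Lagrangian variables modulo relabeling. For $J$ itself, the only proof known to us is that of [BC1].

From [BC1] we take the solution formula, the functional $J$, and the plan of moving a coupling along characteristics so that the decrease of $\arctan u_x$ pays for unmatched energy. No result of that paper is assumed. The square root of the Jacobian, used in Section 2, is a familiar variable [L]. An angle which is stopped at breaking appears in [BC2]. Forces are compared through the $L^1$ distance of energy densities in [GT2] as well.

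**The simplification**

The stability proof in [BC1], formulas (3.29)–(3.47) of the arXiv version, expands a difference of costs into ten integrals. It then distinguishes cases according to which characteristics have broken and to four ranges of their slopes.

We avoid all these cases. Put $\theta=\pi/2+\arctan u_x$ along a characteristic, and $\theta=0$ once it has broken. Then

$$2\theta_t=\sin^2\theta-\mathbf 1_{\{\theta>0\}}.$$

The discontinuous term is monotone in $\theta$. The usual sign argument for $L^1$ contraction therefore produces a negative term, and this term absorbs the difference between the two forces in (1.1).

A second device is to parametrize both sides of a transportation plan. One lemma then yields the symmetry of $J$, the triangle inequality, and the admissibility of the moving plans.

**Solutions and notation**

Let $\mathcal H$ be the set of locally absolutely continuous functions on $\mathbb R$ with finite energy $E(u)=\int u_x^2\,dx$. Let $\mathcal X$ consist of the bounded functions in $\mathcal H$. We use the solution concept of [BC1].

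**Definition.** *A continuous function $u$ on $[0,\infty)\times\mathbb R$ with $u(0,\cdot)=\bar u$ is a solution of (1.1) if*

*(i) $u(t)\in\mathcal H$ for all $t$, with energy locally bounded in $t$;*

*(ii) for each bounded interval $I$, the map $t\mapsto u(t)\in L^2(I)$ is locally absolutely continuous and satisfies (1.1) for a.e. $t$.*

*It is dissipative if, for all $0\le t_1\le t_2$ and all nonnegative $\zeta\in C^1_c([0,\infty)\times\mathbb R)$,*

$$\Big[\int\zeta\,u_x^2\,dx\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int(\zeta_t+u\zeta_x)\,u_x^2\,dx\,dt. \tag{1.2}$$

Derivatives are always represented by finite Borel functions. We write $\mathcal A$ for the nondecreasing, locally absolutely continuous maps of $\mathbb R$ onto itself. For $\alpha\in\mathcal A$, and a Borel function $h$ which is nonnegative or integrable, the classical substitution rule reads

$$\int_{y_1}^{y_2}h(\alpha)\,\alpha'\,dy=\int_{\alpha(y_1)}^{\alpha(y_2)}h\,dx,\qquad -\infty\le y_1\le y_2\le\infty. \tag{1.3}$$

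In particular, $\alpha'=0$ a.e. on the preimage of a null set. Taking for $h$ the derivative of another element of $\mathcal A$ shows that $\mathcal A$ is closed under composition and that the chain rule holds.

## 2 - Construction of the dissipative semigroup

Along a characteristic of a smooth solution, the slope obeys $\dot z=-z^2/2$. An initial slope $p$ thus becomes $p/(1+tp/2)$. Given $\bar u\in\mathcal H$, we accordingly set $p=\bar u_x$, $E=E(\bar u)$, and

$$a(t,y)=\Big(1+\frac t2\,p(y)\Big)_+,\qquad \chi(t,y)=\mathbf 1_{\{a(t,y)>0\}}. \tag{2.1}$$

The function $\chi(\cdot,y)$ equals $1$ until the characteristic from $y$ breaks, and $0$ from then on. Define

$$\begin{gathered}
\varphi(t,y)=\frac14\int\operatorname{sign}(y-z)\,\chi(t,z)\,p^2(z)\,dz,\\
U(t,y)=\bar u(y)+\int_0^t\varphi(s,y)\,ds,\qquad \xi(t,y)=y+\int_0^tU(s,y)\,ds,
\end{gathered} \tag{2.2}$$

$$u(t,\xi(t,y))=U(t,y). \tag{2.3}$$

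These are the formulas (2.18), (2.20), (2.21) of [BC1].

**Theorem 1.** *For every $\bar u\in\mathcal H$, formula (2.3) defines a global dissipative solution of (1.1). The maps $S_t\bar u=u(t)$ form a semigroup on $\mathcal H$ which does not increase the energy and leaves $\mathcal X$ invariant.*

*Proof.* **1.** For fixed $y$ we have $a_t=\chi p/2$, and hence $(pa)_t=\chi p^2/2$ and $(a^2)_t=pa$. Since $\varphi_y=\chi p^2/2$, Fubini's theorem shows that $U(t,\cdot)$ and $\xi(t,\cdot)$ are locally absolutely continuous, with

$$U_y=pa,\qquad \xi_y=a^2. \tag{2.4}$$

Moreover $|\varphi|\le E/4$ and $|\bar u(y)|\le|\bar u(0)|+\sqrt{E|y|}$. So $\xi(t,y)=y+O(1+\sqrt{|y|})$, locally uniformly in $t$, and $\xi(t,\cdot)\in\mathcal A$.

Fix $t$ and let $\eta(x)=\min\{y:\xi(t,y)=x\}$. We have $\eta(\xi(t,y))=y$ outside the countably many intervals on which $\xi(t,\cdot)$ is constant. On those intervals $a=0$ a.e. Put $w=(p/a)\circ\eta$, reading $p/a$ as $0$ where $a=0$. Then

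$$w(\xi)\,\xi_y=U_y,\qquad w^2(\xi)\,\xi_y=\chi p^2\qquad\text{a.e.}$$

By (1.3), $w\in L^2$ and $U(t,y_2)-U(t,y_1)=\int_{\xi(t,y_1)}^{\xi(t,y_2)}w\,dx$. Hence (2.3) defines a function $u(t)\in\mathcal H$, whose derivative is $w$:

$$u_x(t,\xi)=\frac pa\ \text{ a.e. on }\{a>0\},\qquad u_x^2(t,\xi)\,\xi_y=\chi p^2\ \text{ a.e.} \tag{2.5}$$

It follows that $E(u(t))\le E$ and $F(t,\xi)=\varphi$. Also $\|u(t)\|_\infty\le\|\bar u\|_\infty+tE/4$.

**2.** If $x=\xi(s,y)$, then

$$|u(t,x')-u(s,x)|\le\sqrt{E\,|x'-\xi(t,y)|}+|U(t,y)-U(s,y)|.$$

The right side tends to $0$ as $(t,x')\to(s,x)$, so $u$ is continuous.

For $\zeta\in C^1_c(\mathbb R)$ we have $\int u\zeta\,dx=\int U\zeta(\xi)a^2\,dy$. On a bounded time interval only a bounded set of labels $y$ contributes, and the integrand is Lipschitz in $t$ with constant $O(1+p^2)$. The integral is therefore locally Lipschitz in $t$, and for a.e. $t$

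$$\begin{aligned}
\frac d{dt}\int u\zeta\,dx&=\int\Big\{\big(\varphi\,\zeta(\xi)+U^2\zeta'(\xi)\big)a^2+U\zeta(\xi)\,pa\Big\}dy\\
&=\int\big(F\zeta+u^2\zeta'+uu_x\zeta\big)\,dx=\int(F-uu_x)\,\zeta\,dx.
\end{aligned}$$

The map $t\mapsto F-uu_x\in L^2(I)$ is weakly measurable and locally bounded. Thus $u(t)=\bar u+\int_0^t(F-uu_x)\,ds$ in $L^2(I)$, which gives (ii).

**3.** For $\zeta$ as in (1.2), we have $\int\zeta u_x^2\,dx=\int\zeta(t,\xi)\,\chi p^2\,dy$. For each $y$, the function $t\mapsto\zeta(t,\xi)\chi$ has derivative $(\zeta_t+U\zeta_x)\chi$, apart from at most one jump, which is downward. Integrating over $[t_1,t_2]$, and then against $p^2dy$, gives (1.2).

**4.** Fix $s\ge0$, and mark with a star the quantities (2.1)–(2.2) built from the datum $u(s)$. By (2.5),

$$a^*(t,\xi(s,y))=\frac{a(s+t,y)}{a(s,y)}\qquad\text{for a.e. }y\text{ with }a(s,y)>0.$$

Hence $\chi^*(t,\xi(s,y))\,\chi(s,y)=\chi(s+t,y)$ a.e. By (1.3) and (2.5), this gives $\varphi^*(t,\xi(s,y))=\varphi(s+t,y)$. Two integrations in $t$ give the same identity for $U$ and for $\xi$. Therefore $S_tS_s\bar u=S_{s+t}\bar u$. $\diamondsuit$

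## 3 - The transportation distance

We recall the functional of [BC1], with its angle shifted by $\pi/2$. Fix $\kappa>0$. For points $P=(x,w,\theta)$ and $Q=(\tilde x,\tilde w,\tilde\theta)$ of $\mathbb R^2\times[0,\pi)$, put

$$\begin{gathered}
|P|=\kappa\theta,\qquad \rho(P,Q)=|x-\tilde x|+|w-\tilde w|+\kappa|\theta-\tilde\theta|,\\
d(P,Q)=\min\{\rho(P,Q),\ |P|+|Q|\}.
\end{gathered} \tag{3.1}$$

Since $\big||P|-|Q|\big|\le\rho(P,Q)$, the function $d$ satisfies the triangle inequality. It collapses the plane $\theta=0$ to a single point, and $|P|$ is the distance to that point. For $u\in\mathcal H$, write

$$P_u(x)=\Big(x,\ u(x),\ \frac\pi2+\arctan u_x(x)\Big).$$

By a *weight* we mean a Borel function on $\mathbb R$ taking finitely many values, all in $[0,1]$. A *plan* from $u$ to $v$ consists of a map $\psi\in\mathcal A$ and weights $f_1,f_2$ such that

$$f_1u_x^2=f_2(\psi)\,v_x^2(\psi)\,\psi'\qquad\text{a.e.} \tag{3.2}$$

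Its cost is

$$\int d\big(P_u,P_v(\psi)\big)f_1u_x^2\,dx+\int|P_u|(1-f_1)u_x^2\,dx+\int|P_v|(1-f_2)v_x^2\,dx. \tag{3.3}$$

The infimum of these costs is $J(u,v)$.

It is convenient to record what a plan saves, compared with sending all the energy to $\theta=0$. Define

$$N(u)=\int|P_u|\,u_x^2\,dx,\qquad G(P,Q)=|P|+|Q|-d(P,Q)=\big(|P|+|Q|-\rho(P,Q)\big)_+.$$

Then

$$0\le G(P,Q)\le2\min\{|P|,|Q|\}\le2\pi\kappa. \tag{3.4}$$

A *matching* of $u$ with $v$ is a triple $(\alpha,\beta,m)$, where $\alpha,\beta\in\mathcal A$ and, for some weights $f,g$,

$$m=f\,u_x^2(\alpha)\,\alpha'=g\,v_x^2(\beta)\,\beta'\qquad\text{a.e.} \tag{3.5}$$

Its cost is defined as

$$N(u)+N(v)-\int G\big(P_u(\alpha),P_v(\beta)\big)\,m\,dy. \tag{3.6}$$

By (1.3), a plan $(\psi,f_1,f_2)$ has the same cost as the matching $(\mathrm{id},\psi,f_1u_x^2)$.

**Lemma 1.** *$J(u,v)$ is the infimum of the costs of all matchings of $u$ with $v$.*

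*Proof.* Given a matching and $\varepsilon>0$, we must find a plan of nearly the same cost. If $m=0$ a.e., take $(\mathrm{id},0,0)$.

Otherwise, note that at almost every $y$ with $m(y)>0$, both $\alpha$ and $\beta$ have a finite positive derivative. For such $y$ the quotient

$$\frac{\beta(z)-\beta(y)}{\alpha(z)-\alpha(y)},\qquad z\ne y,$$

is positive, and bounded for $z$ in bounded sets. By inner regularity there is a nonempty compact set $K$ of such points, with $\int_{\mathbb R\setminus K}m<\varepsilon$, such that the quotient is uniformly bounded for distinct $y,z\in K$.

Define $\psi(\alpha(y))=\beta(y)$ for $y\in K$. Extend $\psi$ affinely across the bounded gaps of $\alpha(K)$, and with slope $1$ on the two unbounded ones. This is an increasing Lipschitz bijection of $\mathbb R$, and $\psi'(\alpha)\alpha'=\beta'$ a.e. on $K$. Put

$$f_1(\alpha(y))=f(y),\qquad f_2(\beta(y))=g(y)\qquad(y\in K),$$

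and let $f_1,f_2$ vanish elsewhere.

Off $\alpha(K)$, both sides of (3.2) are zero. At $x=\alpha(y)$, both equal $m(y)/\alpha'(y)$ for a.e. $y\in K$. So $(\psi,f_1,f_2)$ is a plan. Its cost is (3.6) with the integral restricted to $K$, which exceeds (3.6) by at most $2\pi\kappa\varepsilon$. $\diamondsuit$

The plans just constructed are Lipschitz. It therefore makes no difference to $J$ whether $\psi$ is required to be absolutely continuous locally or globally.

We now check the metric properties.

**1.** Exchanging $\alpha$ and $\beta$ gives $J(u,v)=J(v,u)$. The plan $(\mathrm{id},1,1)$ gives $J(u,u)=0$.

**2.** For $r,s\in[0,1]$ and any three points,

$$r\,G(Q,P)+s\,G(Q,R)\le rs\,G(P,R)+2|Q|.$$

Both sides are affine in each of $r$ and $s$, so it suffices to check the corners of the square. At $r=s=1$ this is the triangle inequality for $d$. At the other corners it follows from (3.4).

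Take a plan $(\psi_1,r,r_2)$ from $v$ to $u$ and a plan $(\psi_2,s,s_2)$ from $v$ to $w$. Then $(\psi_1,\psi_2,rs\,v_x^2)$ is a matching of $u$ with $w$, with weights $s\,r_2(\psi_1)$ and $r\,s_2(\psi_2)$. Apply the inequality to $P=P_u(\psi_1)$, $Q=P_v$, $R=P_w(\psi_2)$, and integrate against $v_x^2\,dx$. This shows that the matching costs at most as much as the two plans together. Hence $J(u,w)\le J(u,v)+J(v,w)$.

**3.** Let $\delta(x)=\inf_z\{|x-z|+|u(x)-v(z)|\}$, which is positive wherever $u(x)\neq v(x)$. The first two terms of (3.3) give

$$J(u,v)\ge\int\min\{\delta,|P_u|\}\,u_x^2\,dx. \tag{3.7}$$

If $J(u,v)=0$, then $(u-v)u_x=0$ a.e., and by symmetry $(u-v)v_x=0$ a.e. Thus $(u-v)^2$ is constant. Either $u=v$, or $u_x=v_x=0$ a.e.

Constant functions carry no energy, so any two of them are indeed at distance zero. This exception, which is not mentioned in [BC1], is the only one.

**Moving a matching along characteristics.** For a solution given by Theorem 1, define

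$$\theta(t,y)=\begin{cases}\frac\pi2+\arctan\frac{p(y)}{a(t,y)}&\text{if }a(t,y)>0,\\[2pt] 0&\text{if }a(t,y)=0,\end{cases}\qquad P(t,y)=(\xi,U,\theta).$$

The function $\theta$ is continuous in $t$, because $p/a\to-\infty$ at breaking. Before breaking, $(p/a)_t=-(p/a)^2/2$, which gives $2\theta_t=-\cos^2\theta$. Hence, at every time except that of breaking,

$$2\theta_t=\sin^2\theta-\chi,\qquad \chi=\mathbf 1_{\{\theta>0\}}. \tag{3.8}$$

Let $u,v$ be the solutions with data $\bar u,\bar v\in\mathcal H$, and let $(\mathrm{id},\psi,m)$ be a matching of $\bar u$ with $\bar v$. The symbols $\xi,U,\varphi,\chi,\theta,P$ refer to $u$. With a tilde, they denote the same quantities for $v$, *evaluated at the label $\psi(y)$*. Put

$$e=\bar u_x^2,\qquad \tilde e=\bar v_x^2(\psi)\,\psi'.$$

Then $m=fe=g\tilde e$ for two weights $f,g$. In particular $0\le m\le\min\{e,\tilde e\}$.

**Lemma 2.** *For all $s,t\ge0$,*

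$$J(u(s),v(t))\le\int\Big\{\rho\big(P(s),\tilde P(t)\big)\,m+|P(s)|\,(e-m)+|\tilde P(t)|\,(\tilde e-m)\Big\}dy. \tag{3.9}$$

*Proof.* Evaluate plain quantities at time $s$ and those with a tilde at time $t$. By (2.5) and the chain rule,

$$u_x^2(\xi)\,\xi_y=\chi e,\qquad v_x^2(\tilde\xi)\,\tilde\xi_y=\tilde\chi\tilde e.$$

So $(\xi,\tilde\xi,\chi\tilde\chi m)$ is a matching of $u(s)$ with $v(t)$, with weights $f\tilde\chi$ and $g\chi$.

By (2.5), $P_{u(s)}(\xi)=P$ a.e. where $\chi e>0$. Where $\chi=0$, both $|P|$ and $G(P,\tilde P)$ vanish. The same holds for $v$. The cost of this matching is therefore

$$\int\big\{|P|\,e+|\tilde P|\,\tilde e-G(P,\tilde P)\,m\big\}\,dy.$$

Now use Lemma 1 and $G\ge|P|+|\tilde P|-\rho$. $\diamondsuit$

**Dependence on time.** Let $\bar u\in\mathcal X$ have energy $E$. Apply (3.9) with $v=u$, $\psi=\mathrm{id}$ and $m=e$. On $[0,\tau]$ we have $|\xi_t|\le\|\bar u\|_\infty+\tau E/4$, $|U_t|\le E/4$ and $|\theta_t|\le1/2$. Hence

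$$J(u(s),u(t))\le E\Big(\|\bar u\|_\infty+\frac{(1+\tau)E}4+\frac\kappa2\Big)|t-s|,\qquad s,t\in[0,\tau]. \tag{3.10}$$

**Dependence on the data.** Assume that $\min\{E(\bar u),E(\bar v)\}\le2\kappa$. Take any plan from $\bar u$ to $\bar v$, regarded as a matching $(\mathrm{id},\psi,m)$. Then $\int m\le2\kappa$.

Replace $m$ by zero wherever $G(P(0),\tilde P(0))=0$. The result is still a matching, with the same cost. This cost now equals the right side of (3.9) at $s=t=0$.

For $s=t$, that right side is

$$\Phi(t)=\int\big(|\xi-\tilde\xi|+|U-\tilde U|\big)\,m\,dy+\kappa\,\Theta(t),$$

where

$$\Theta(t)=\int\big\{|\theta-\tilde\theta|\,m+\theta\,(e-m)+\tilde\theta\,(\tilde e-m)\big\}dy.$$

Let $D$ be the same expression with indicators in place of angles:

$$D(t)=\int\big\{|\chi-\tilde\chi|\,m+\chi\,(e-m)+\tilde\chi\,(\tilde e-m)\big\}dy.$$

The function $\sin^2$ has Lipschitz constant $1$, and $\operatorname{sign}(\theta-\tilde\theta)\,(\chi-\tilde\chi)=|\chi-\tilde\chi|$. So any two solutions of (3.8) satisfy, for a.e. $t$,

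$$2\,\partial_t|\theta-\tilde\theta|\le|\theta-\tilde\theta|-|\chi-\tilde\chi|. \tag{3.11}$$

The zero function also solves (3.8). Applying (3.11) to the pairs $(\theta,\tilde\theta)$, $(\theta,0)$ and $(\tilde\theta,0)$, we obtain

$$2\Theta'\le\Theta-D. \tag{3.12}$$

On the other hand, (1.3) gives $\tilde\varphi(t,y)=\frac14\int\operatorname{sign}(y-z)\,\tilde\chi\tilde e\,dz$. Therefore, for every $y$,

$$|\varphi-\tilde\varphi|\le\frac14\int|\chi e-\tilde\chi\tilde e|\,dz\le\frac D4. \tag{3.13}$$

Since $\Phi(0)<\infty$ and $U_t,\tilde U_t,\theta_t,\tilde\theta_t$ are bounded, $\Phi$ is locally Lipschitz and can be differentiated under the integral sign for a.e. $t$. Using $\xi_t=U$, $U_t=\varphi$ and (3.12)–(3.13), we find

$$\Phi'\le\int|U-\tilde U|\,m\,dy+\frac\kappa2\,\Theta+\frac D4\Big(\int m\,dy-2\kappa\Big)\le\Phi.$$

Hence $J(u(t),v(t))\le\Phi(t)\le e^t\Phi(0)$. It remains to take the infimum over the initial plan. We have proved the following.

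**Theorem 2.** *Let $\kappa>0$. The functional $J$ is a metric on $\mathcal H$, once all constant functions are identified. For $\bar u\in\mathcal X$, the trajectory $t\mapsto S_t\bar u$ is locally Lipschitz for $J$, with the bound (3.10). If $\bar u,\bar v\in\mathcal H$ and $\min\{E(\bar u),E(\bar v)\}\le2\kappa$, then*

$$J(S_t\bar u,S_t\bar v)\le e^t\,J(\bar u,\bar v)\qquad\text{for all }t\ge0. \tag{3.14}$$

By (3.10) and the triangle inequality, $t\mapsto J(S_t\bar u,S_t\bar v)$ is also locally Lipschitz for all $\bar u,\bar v\in\mathcal X$. The choice $\kappa=E(\bar u)$ made in [BC1] satisfies the hypothesis of (3.14). Any $\kappa\ge M^2/2$ serves for all data with $\|\bar u_x\|_{L^2}\le M$.

## 4 - Final remarks

Displaying the parameter, we have $J_\kappa\le J_{\kappa'}\le(\kappa'/\kappa)J_\kappa$ for $\kappa\le\kappa'$. So for every fixed $\kappa$, the map $S_t$ is Lipschitz on $\{u:E(u)\le E_0\}$, with constant $\max\{1,E_0/(2\kappa)\}\,e^t$. For a constant of the form $e^{Ct}$, however, the threshold $2\kappa$ in Theorem 2 cannot be raised.

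**Example.** Let $E>2\kappa$, and let $\bar u(x)=\min\{x_+,E\}$, which has energy $E$. For small $\tau>0$, let $\bar v$ agree with $\bar u$ on $(-\infty,E]$, have slope $-2/\tau$ on $[E,E+\tau^2/4]$, and be constant afterwards.

The additional piece has energy $1$ and angle $\arctan(\tau/2)$. Leaving it unmatched gives

$$J(\bar u,\bar v)\le\frac{\kappa\tau}2.$$

This piece breaks at time $\tau$. Until then it lowers the force on its left by $1/4$, so (2.2) yields

$$v(\tau,x)=u\Big(\tau,\,x+\frac{\tau^2}8\Big)-\frac\tau4.$$

Both profiles have slopes in $[0,1]$ at time $\tau$. In (3.7) we therefore have $\delta\ge|u-v|\ge\tau/4-\tau^2/8$ and $|P_u|\ge\kappa\pi/2$. Since $u(\tau)$ still has energy $E$, for small $\tau$ we obtain

$$\frac{J(u(\tau),v(\tau))}{J(\bar u,\bar v)}\ge\frac E{2\kappa}\Big(1-\frac\tau2\Big).$$

As $\tau\to0$, the right side tends to a limit greater than $1$, while the initial energies remain $E$ and $E+1$. No single bound $e^{C\tau}$ can hold for this family. $\diamondsuit$
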